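\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\go}{G^0}
\newcommand{\cs}{C^*}
\newcommand{\csr}{C^*_r}
\newcommand{\cp}{C_c^+(G)}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mf}{\mathfrak}
\newcommand{\bA}{\mathbf A}

\begin{document}

\title{CCR and GCR reduced groupoid $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 22A22, 22D25}
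\keywords{Locally compact groupoid, reduced $C^*$-algebra, orbit space, tempered representation}

\begin{abstract}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system. With no assumption on the isotropy groups, we prove that the orbit space of $G$ is $T_1$ if the reduced algebra $\csr(G)$ is CCR, and $T_0$ if $\csr(G)$ is GCR. This leads to a characterization of both properties for every completion of $C_c(G)$ between the reduced one and the full one. We then suppose that the component group of each isotropy group is amenable or discrete, as it is for every Lie groupoid. In that case we prove that $\csr(G)$ is CCR (GCR) exactly when $\cs(G)$ is.
\end{abstract}

\maketitle

\section{Introduction}

This paper extends the classification of CCR and GCR groupoid $\cs$-algebras from the full algebra to the reduced algebra and to every completion in between. Throughout, $G$ is a second countable locally compact Hausdorff groupoid with a Haar system. For the full algebra the following is known.

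\begin{theorem}[Clark, van Wyk]\label{old}
The algebra $\cs(G)$ is CCR (respectively GCR) if and only if $\go/G$ is $T_1$ (respectively $T_0$) and every isotropy group is CCR (respectively GCR).
\end{theorem}

Clark \cite{clark} proved this for groupoids with amenable isotropy, generalizing theorems of Gootman \cite{gootman} and Williams \cite{w81} on transformation groups. Van Wyk \cite{vw1,vw2} removed the amenability hypothesis. For the reduced algebra, the closest result we know is due to van Wyk and Williams \cite[\S4]{vww}. They obtain the same criteria for $\csr(G)$, but they again assume amenable isotropy, and in their situation $\csr(G)=\cs(G)$.

Since $\csr(G)$ is a quotient of $\cs(G)$, it is a weaker hypothesis that $\csr(G)$ be CCR or GCR. We show that it still controls the orbit space.

\begin{theorem}\label{orbits}
If $\csr(G)$ is CCR, then $\go/G$ is $T_1$. If $\csr(G)$ is GCR, then $\go/G$ is $T_0$.
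\end{theorem}

Let $A$ be a completion of $C_c(G)$ in a $\cs$-norm between the reduced and full norms. When the orbit of $u$ is locally closed, $A$ determines a completion $A(u)$ of $C_c(G^u_u)$, again between the reduced and full ones (Definition~\ref{fibre}). For $A=\cs(G)$ it is $\cs(G^u_u)$, so the next theorem contains Theorem~\ref{old}.

\begin{theorem}\label{all}
The algebra $A$ is CCR (respectively GCR) if and only if $\go/G$ is $T_1$ (respectively $T_0$) and every $A(u)$ is CCR (respectively GCR).
\end{theorem}

If $G$ is inner exact and $A=\csr(G)$, then $A(u)=\csr(G^u_u)$. In general $A(u)$ can be an exotic completion, as Christensen and Neshveyev \cite{cn} discuss for \'etale groupoids. Our third theorem eliminates $A(u)$ from the criterion for a large class of groupoids, with no exactness assumption. We write $S^\circ$ for the identity component of a group $S$, and call $S/S^\circ$ its component group.

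\begin{theorem}\label{lie}
Suppose that the component group of each isotropy group of $G$ is amenable or discrete. Then the following are equivalent.
\begin{enumerate}
\item $\csr(G)$ is CCR.
\item $\cs(G)$ is CCR.
\item $\go/G$ is $T_1$ and every $\csr(G^u_u)$ is CCR.
\item $\go/G$ is $T_1$ and every $\cs(G^u_u)$ is CCR.
\end{enumerate}
The same is true with GCR and $T_0$ in place of CCR and $T_1$.
\end{theorem}

The hypothesis allows each isotropy group to be amenable, or almost connected, or a Lie group with any number of components. So the theorem applies to all Lie groupoids and to all actions of Lie groups. We do not know whether the hypothesis can be dropped. By Theorem~\ref{all}, this is now a question about groups alone (Remark~\ref{open}).

Clark's proof rests on the representation $l^u$ induced from the trivial representation of $G^u_u$. Without amenability, $l^u$ need not factor through $\csr(G)$. We replace it by an irreducible representation $\rho^u$ of $\csr(G)$ which has the same norm as the regular representation at $u$ on every nonnegative function, and which is minimal with this property. An essential norm estimate for $\rho^u$ then gives Theorem~\ref{orbits}, independently of Theorem~\ref{old}. The special role of nonnegative functions is familiar from Perron--Frobenius theory and from Herz's majorization principle; compare \cite[Lemma~2.3]{shalom}. Boundary representations play a related role in the work of Caprace, Kalantar and Monod \cite{ckm} on type~I groups.

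For Theorem~\ref{lie} we convert an arbitrary factor representation of an isotropy group into a tempered representation that detects its type. The reduction through abelian ideals to a Heisenberg group is the classical method of Mackey, Kirillov and Duflo \cite{duflo}, and the use of algebraic hulls follows Dixmier and Pukanszky \cite{puk}.

\section{Preliminaries}

All groups are second countable and locally compact, Hilbert spaces are separable, and ideals are closed and two-sided. General references are \cite{dixmier} for $\cs$-algebras and \cite{toolkit} for groupoids. The CCR and GCR properties pass to subalgebras and quotients and are Morita invariant. A separable $\cs$-algebra is GCR if and only if all its factor representations are type~I, and then all its representations are type~I.

\subsection*{Groupoids}
Let $\{\lambda^u\}$ be the Haar system, and let $\lambda_u$ be the measure on $G_u=s^{-1}(u)$ obtained from $\lambda^u$ by inversion. The orbit of $u$ is $[u]=r(G_u)$. Since $r$ and $s$ are open, $\overline{[u]}$ is invariant. The orbit space is $T_1$ if and only if the orbits are closed, and $T_0$ if and only if they are locally closed \cite[Theorem~2.1]{ramsay}.

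The regular representation at $u$ acts on $L^2(G_u,\lambda_u)$ by
\[
L^u(f)\xi(x)=\int f(xy^{-1})\xi(y)\,d\lambda_u(y).
\]
Put $\|f\|_u=\|L^u(f)\|$. This number depends only on $[u]$, and the reduced norm is $\sup_u\|f\|_u$. Writing $g_u$ for the restriction of $g\in C_c(G)$ to $G_u$, we have $(g_u\mid h_u)=h^**g(u)$ and $L^u(f)g_u=(f*g)_u$. Hence
\begin{equation}\label{cts}
u\mapsto (L^u(f)g_u\mid h_u)\quad\text{and}\quad u\mapsto\|g_u\|\quad\text{are continuous.}
\end{equation}
The algebra $C_0(\go)$ acts by multipliers on $\cs(G)$ and its quotients, with $(\varphi f\psi)(x)=\varphi(r(x))f(x)\psi(s(x))$. We denote by $\cp$ the set of pointwise nonnegative functions in $C_c(G)$. It is closed under convolution and involution.

For a closed invariant set $F\subset\go$, the algebra $\cs(G|_{\go\setminus F})$ is an ideal of $\cs(G)$ with quotient $\cs(G|_F)$. The groupoid is \emph{inner exact} if the same is always true for the reduced algebras. Transformation groupoids of exact groups are inner exact.

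Suppose that $[u]$ is locally closed. Then $\cs(G|_{[u]})$ is an ideal of $\cs(G|_{\overline{[u]}})$, and it is Morita equivalent to $\cs(G^u_u)$ \cite{mrw}. Under this equivalence the quotient $\csr(G|_{[u]})$ corresponds to $\csr(G^u_u)$ \cite{sw}.

\begin{definition}\label{fibre}
Let $A$ be a quotient of $\cs(G)$ through which every $L^u$ factors, and suppose that $[u]$ is locally closed. Divide $A$ by the image of $\cs(G|_{\go\setminus\overline{[u]}})$, and let $A_{[u]}$ be the image of $\cs(G|_{[u]})$ in the result. We define $A(u)$ to be the quotient of $\cs(G^u_u)$ that corresponds to $A_{[u]}$ under the Morita equivalence.
\end{definition}

The representation $L^u$ defines a surjection $A_{[u]}\to\csr(G|_{[u]})$. So there are surjections
\begin{equation}\label{between}
\cs(G^u_u)\to A(u)\to\csr(G^u_u).
\end{equation}
The first is an isomorphism if $A=\cs(G)$. The second is an isomorphism if $A=\csr(G)$ and $G$ is inner exact.

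\subsection*{Groups}
A unitary representation of $S$ is \emph{tempered} if it factors through $\csr(S)$. Induction preserves temperedness, so representations induced from amenable subgroups are tempered. If $S_1$ is an open subgroup, then $\csr(S_1)\subset\csr(S)$. If $N$ is a closed amenable normal subgroup, then $\csr(S/N)$ is a quotient of $\csr(S)$. Every connected semisimple Lie group, whatever its center, is CCR \cite{hc}.

We use the imprimitivity theorem in the following form (see \cite{wbook}). Let a group $E$ act on a locally compact space $Y$, and let $E_1$ be a closed subgroup. Then induction is an equivalence from covariant representations of $(C_0(Y),E_1)$ to covariant representations of $(C_0(Y\times E/E_1),E)$. In particular, it identifies their commutants.

By an \emph{algebraic group} we mean the group of real points of a linear algebraic group over $\mathbb R$. Such a group has finitely many components. In an algebraic action, its orbits and those of its identity component are locally closed. By a theorem of Chevalley, the commutator subalgebra of a linear Lie algebra is algebraic and equals the commutator subalgebra of the algebraic hull.

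Finally, a von Neumann algebra is type~I if and only if its commutant is, and two commuting type~I algebras generate a type~I algebra. We also need Tomiyama's theorem \cite{tomiyama}: the range of a faithful normal conditional expectation on a type~I von Neumann algebra is type~I.

\section{Defining $\rho^u$}

Fix $u\in\go$. We start with a lower bound for norms of products of nonnegative functions. Powers are convolution powers.

\begin{lemma}\label{product}
Let $f_1,f_2\in\cp$, and suppose that each $L^u(f_i)$ is a positive operator of norm one. For every $t\in(0,1)$ there is $g\in\cp$ such that
\[
\|f_1^n*g*f_2^n\|_u\ge t^{2n}\qquad\text{for all }n\ge1.
\]
\end{lemma}

\begin{proof}
Put $T_i=L^u(f_i)$. The kernel of $T_i$ is nonnegative, so $(T_i\xi\mid\xi)\le(T_i|\xi|\mid|\xi|)$. Hence there are nonnegative unit vectors $\xi_i\in C_c(G_u)$ with $(T_i\xi_i\mid\xi_i)\ge t$. The spectral theorem and Jensen's inequality give $(T_i^n\xi_i\mid\xi_i)\ge t^n$.

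Choose $g\in\cp$ that is at least $\|\xi_1\|_\infty\|\xi_2\|_\infty$ on the compact set $(\supp\xi_1)(\supp\xi_2)^{-1}$. Then $g(xy^{-1})\ge\xi_1(x)\xi_2(y)$ for all $x,y\in G_u$. The functions $T_i^n\xi_i$ are nonnegative, and therefore
\[
\bigl(L^u(g)T_2^n\xi_2\mid T_1^n\xi_1\bigr)\ge(T_2^n\xi_2\mid\xi_2)(\xi_1\mid T_1^n\xi_1)\ge t^{2n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{rho}
There is an irreducible representation $\rho^u$ of $\csr(G)$ such that:
\begin{enumerate}
\item $\|\rho^u(f)\|=\|f\|_u$ for every $f\in\cp$;
\item for every nonzero ideal $I$ of $\rho^u(\csr(G))$ there is $f\in\cp$ with $\|\rho^u(f)+I\|<\|f\|_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ideals $J$ of $\csr(G)$ that contain $\ker L^u$ and satisfy $\|f+J\|=\|f\|_u$ for all $f\in\cp$. The ideal $\ker L^u$ is one of them. For a chain $\{J_\alpha\}$ we have
\[
\Bigl\|f+\overline{\textstyle\bigcup_\alpha J_\alpha}\Bigr\|=\inf_\alpha\|f+J_\alpha\|,
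\]
so Zorn's lemma provides a maximal such ideal $J$. It is proper, since $\|f\|_u>0$ for some $f\in\cp$.

We claim that $J$ is prime. Otherwise $J=J_1\cap J_2$ for ideals $J_i$ strictly containing $J$. By maximality there are $h_i\in\cp$ with $\|h_i+J_i\|<\|h_i\|_u$. Put $f_i=h_i^**h_i/\|h_i\|_u^2$. Then $L^u(f_i)$ is a positive operator of norm one, and there is $c<1$ with $\|f_i+J_i\|\le c$ for $i=1,2$. Choose $t<1$ with $t^2>c$, and take $g$ from Lemma~\ref{product}. The functions $k_n=f_1^n*g*f_2^n$ lie in $\cp$, so
\[
t^{2n}\le\|k_n\|_u=\|k_n+J\|=\max_i\|k_n+J_i\|\le c^n\|g\|_u.
\]
This fails for large $n$, which proves the claim.

Prime ideals of separable $\cs$-algebras are primitive. Let $\rho^u$ be an irreducible representation with kernel $J$. Then (1) holds by the choice of $J$, and (2) holds by maximality.
\end{proof}

\section{The Orbit Space}

We write $\|T\|_e$ for the distance from an operator $T$ to the compact operators.

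\begin{lemma}\label{ess}
Let $v\in\overline{[u]}$, and suppose that $\|\rho^u(f)\|_e<\|f\|_v$ for some $f\in\cp$. Then $v\in[u]$, and $[u]$ is open in $\overline{[u]}$.
\end{lemma}

\begin{proof}
Write $\rho=\rho^u$. Choose $t_0<t<\|f\|_v$ and a finite rank operator $F$ with $\|\rho(f)-F\|\le t_0$. There are $g,h\in C_c(G)$ such that $v$ belongs to
\[
W=\{w\in\go:\ |(L^w(f)g_w\mid h_w)|>t\|g_w\|\|h_w\|\},
\]
and $W$ is open by \eqref{cts}. Put $C=\supp g\cup\supp h$. For $w\in W\cap[u]$, let $R_w$ be the nonempty compact set $r(C\cap G_w)$.

Suppose that $w_1,\dots,w_N\in W\cap[u]$ and that the sets $R_{w_i}$ are pairwise disjoint. Choose $\varphi_i\in C_c(\go)$ with disjoint supports, with $0\le\varphi_i\le1$, and with $\varphi_i=1$ on $R_{w_i}$. Replacing $f$ by $\varphi_if\varphi_i$ does not change $(L^{w_i}(f)g_{w_i}\mid h_{w_i})$. Since $\varphi_if\varphi_i\in\cp$, Lemma~\ref{rho}(1) gives
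\[
\|\rho(f)\rho(\varphi_i)\|\ge\|\rho(\varphi_if\varphi_i)\|=\|\varphi_if\varphi_i\|_u=\|\varphi_if\varphi_i\|_{w_i}>t.
\]
So there is a unit vector $\zeta_i$ in the range of $\rho(\varphi_i)$ with $\|\rho(f)\zeta_i\|>t$. These vectors are orthonormal, and $\|F\zeta_i\|>t-t_0$. Thus $N(t-t_0)^2$ is at most the square of the Hilbert--Schmidt norm of $F$.

We may therefore take such a family with $N$ maximal. For any $w\in W\cap[u]$, the set $R_w$ then meets some $R_{w_i}$. That is, $r(x)=r(y)$ for some $x\in C\cap G_w$ and $y\in C\cap G_{w_i}$, and $w=r(x^{-1}y)$. Hence $W\cap[u]$ is contained in
\[
K=\bigcup_{i=1}^N r(C^{-1}C\cap G_{w_i}),
\]
a compact subset of $[u]$. Since $W$ is open, $W\cap\overline{[u]}\subset K\subset[u]$. In particular $v\in[u]$. It also follows that $[u]=r(s^{-1}(W))\cap\overline{[u]}$, which is open in $\overline{[u]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbits}]
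Suppose that $\csr(G)$ is CCR, and let $v\in\overline{[u]}$. Choose $f\in\cp$ with $\|f\|_v>0$. Since $\rho^u(f)$ is compact, Lemma~\ref{ess} gives $v\in[u]$. So orbits are closed.

Suppose that $\csr(G)$ is GCR. Then the compact operators form a nonzero ideal of $\rho^u(\csr(G))$. By Lemma~\ref{rho}(2) there is $f\in\cp$ with $\|\rho^u(f)\|_e<\|f\|_u$. Lemma~\ref{ess}, with $v=u$, shows that $[u]$ is locally closed.
\end{proof}

\section{Creating a Tempered Representation}

We now turn to the isotropy groups. The goal of this section is the following.

\begin{proposition}\label{transplant}
Let $S$ be a group such that $S^\circ$ is a Lie group and $S/S^\circ$ is amenable. For every factor representation $\pi$ of $S$ there is a tempered representation $\pi'$ of $S$ such that $\pi$ is type~I if $\pi'$ is.
\end{proposition}

Mackey's method needs locally closed orbits, so we first induce $\pi$ to a group that acts algebraically. Let $\mf m$ be the Lie algebra of $S^\circ$, let $j:M\to S^\circ$ be the universal cover, and let $\bA$ be the algebraic group $\Aut(\mf m)=\Aut(M)$. Put
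\[
D=(M\rtimes\bA)\times S,\qquad \Gamma=\{(m,\Ad s,s):m\in M,\ s\in S\}.
\]
We regard $M$ as a normal subgroup of $D$. The conjugation action on $M$ is the surjection $\theta:D\to\bA$ given by $\theta(m,a,s)=(\Ad m)a$. The subgroup $\Gamma$ is closed, and $q(m,\Ad s,s)=j(m)s$ is a homomorphism of $\Gamma$ onto $S$ with $\theta|_\Gamma=\Ad\circ q$.

For a closed subgroup $E$ of $D$, an \emph{$E$-system} is a covariant representation $\Omega=(P,U)$ of $(C_0(D/\Gamma),E)$. We write $W^*(\Omega)$ for the von Neumann algebra it generates, and call $\Omega$ type~I if $W^*(\Omega)$ is. Since $M$ is normal in $D$ and contained in $\Gamma$, it acts trivially on $D/\Gamma$. So $U(M\cap E)$ commutes with $P$. Inducing $\pi\circ q$ from $\Gamma$ gives a $D$-system $\Omega_\pi$ whose commutant is isomorphic to $\pi(S)'$.

For an algebraic subgroup $H$ of $\bA$, put
\[
D_H=\theta^{-1}(H),\qquad \mf m_H=\{X\in\mf m:\ad X\in\operatorname{Lie}H\}.
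\]
Then $D/D_H=\bA/H$, and $\mf m_H$ is the Lie algebra of $M\cap D_H$. Every $H$-invariant subspace of $\mf m_H$ is an ideal of $\mf m_H$.

A \emph{datum} $(H,\mf k,\ell)$ consists of such a subgroup $H$, an $H$-invariant solvable subalgebra $\mf k\subset\mf m_H$, and an $H$-invariant functional $\ell\in\mf k^*$. A $D_H$-system \emph{lies over} $\ell$ if $U(\exp X)=e^{i\ell(X)}$ for all $X\in\mf k$. The datum is \emph{good} if, for every $D_H$-system over $\ell$, the induced $D$-system has an isomorphic commutant. The datum $(\bA,0,0)$ is good. We may therefore fix a good datum $(H,\mf k,\ell)$ and a $D_H$-system $\Omega_1=(P,U)$ over $\ell$ such that
\[
\Omega_\pi\cong\Ind_{D_H}^D\Omega_1,
\]
with $\dim\mf k$ as large as possible. Note that $W^*(\Omega_1)$ is a factor.

Put $\mf g=\mf m_H/\ker\ell$ and $\mf z=\mf k/\ker\ell$. Then $\mf z$ is central in $\mf g$ and has dimension at most one.

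\begin{lemma}\label{heis}
The nilradical $\mf n$ of $\mf g$ is either $\mf z$ or a Heisenberg algebra with center $\mf z$.
\end{lemma}

\begin{proof}
We first show that every $H$-invariant abelian subalgebra of $\mf g$ lies in $\mf z$. Otherwise there is an $H$-invariant subspace $\mf a$ with $\mf k\subsetneq\mf a\subset\mf m_H$ and $[\mf a,\mf a]\subset\ker\ell$. Then $X\mapsto U(\exp X)$ is a representation of the vector group $\mf a$. Its spectral measure $Q$ on $\mf a^*$ takes values in $W^*(\Omega_1)$, commutes with $P$, is $D_H$-covariant, and is supported on the functionals that extend $\ell$. On $H$-invariant Borel sets $Q$ is central, hence $0$ or $1$. The $H$-orbits in $\mf a^*$ are locally closed, so $Q$ is concentrated on one orbit $H\ell_1\cong H/H_1$. Here $H_1$ is the stabilizer of $\ell_1$. It is algebraic, and $\mf a\subset\mf m_{H_1}$ because $\ell_1$ vanishes on $[\mf a,\mf a]$. Thus $(H_1,\mf a,\ell_1)$ is a datum.

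Let $(P_*,U_*)$ be any $D_{H_1}$-system. In the induced $D_H$-system, $\exp X$ acts on the fiber over $dD_{H_1}$ as $U_*(\exp\theta(d)^{-1}X)$, for $X\in\mf a$. So $(P_*,U_*)$ lies over $\ell_1$ exactly when the canonical projection valued measure on $H/H_1$ is the spectral measure of $\mf a$ in the induced system. By the imprimitivity theorem, this has two consequences. First, $\Omega_1$ is induced from a system over $\ell_1$. Second, every system over $\ell_1$ induces to a $D_H$-system over $\ell$ with an isomorphic commutant. By induction in stages, $(H_1,\mf a,\ell_1)$ is good. This contradicts the maximality of $\dim\mf k$.

It follows that the center of $\mf n$ is $\mf z$. If $\mf n$ had nilpotency class $c\ge3$, the $(c-1)$st term of its lower central series would be abelian, $H$-invariant and not central. So $[\mf n,\mf n]\subset\mf z$, and the lemma follows.
\end{proof}

Let $\mf l$ be a Levi subalgebra of $\mf g$, identified with $\mf m_H/\rad\mf m_H$. The action of $H$ on this quotient gives a homomorphism $\phi:D_H\to\Aut(\mf l)$. Its kernel is $D_{H_0}$ for an algebraic subgroup $H_0$ of $H$. Its image contains $\Int(\mf l)$, which has finite index in $\Aut(\mf l)$. Let $\Lambda$ be the left regular representation of $\phi(D_H)\cong H/H_0$, and define
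\[
\Omega_2=\bigl(P\otimes1,\ U\otimes(\Lambda\circ\phi)\bigr).
\]
Since $\mf k$ acts trivially on $\mf m_H/\rad\mf m_H$, this $D_H$-system also lies over $\ell$.

\begin{lemma}\label{swap}
If $\Omega_2$ is type~I, then so is $\Omega_1$.
\end{lemma}

\begin{proof}
The restriction of $U$ to $\exp\mf m_H$ determines a representation $v$ of the simply connected group with Lie algebra $\mf g$. Let $N$ and $L$ be the subgroups of that group corresponding to $\mf n$ and $\mf l$. Then $L$ is simply connected. Let $Z$ be its center, so that $L/Z=\Int(\mf l)$.

By Lemma~\ref{heis} and the Stone--von Neumann theorem, $\mathcal F=v(N)''$ is a type~I factor. It is normalized by $U(D_H)$. Continuous projective representations of $L$ lift to unitary representations \cite{bargmann}. Hence
\[
v(l)=\omega(l)T(l)\qquad(l\in L),
\]
where $\omega$ and $T$ are representations of $L$ with values in $\mathcal F$ and $\mathcal F'$ respectively.

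We claim that
\begin{equation}\label{cov}
U(d)T(l)U(d)^*=T(\phi(d)l)\qquad(d\in D_H,\ l\in L).
\end{equation}
By Malcev's conjugacy theorem there is $n\in N$ with $\theta(d)(l)=n\,(\phi(d)l)\,n^{-1}$ for all $l\in L$. So $U(d)v(l)U(d)^*$ lies in $\mathcal F\,T(\phi(d)l)$. The two sides of \eqref{cov} therefore differ by an element of $\mathcal F\cap\mathcal F'=\mathbb C$. This scalar is a character of $L$, hence trivial.

Let $E=\phi^{-1}(\Int(\mf l))$, an open normal subgroup of finite index in $D_H$. Let $\mathcal C$ be the von Neumann algebra generated by the range of $P$, by $\mathcal F$, and by the unitaries
\[
U(d)T(l)^*\qquad(d\in E,\ l\in L,\ \phi(d)=\Ad l).
\]
The range of $P$ commutes with $v$, and hence with $T$. Together with \eqref{cov}, this shows that $\mathcal C$ commutes with $T(L)$. Taking $d$ to be the identity gives $T(Z)\subset\mathcal C$. Moreover,
\begin{equation}\label{gen1}
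W^*(\Omega_1|_E)=\mathcal C\vee T(L)''.
\end{equation}
Let $\Lambda_0$ be the regular representation of $L/Z$, and let $\Omega_3$ be the $E$-system $(P\otimes1,U|_E\otimes(\Lambda_0\circ\phi))$. Since $\phi$ is trivial on $N$, the algebra $W^*(\Omega_3)$ contains $\mathcal F\otimes1$, and hence each $T(l)\otimes\Lambda_0(lZ)$. It follows that
\begin{equation}\label{gen2}
W^*(\Omega_3)=(\mathcal C\otimes1)\vee\{T(l)\otimes\Lambda_0(lZ):l\in L\}''.
\end{equation}

Now assume that $\Omega_2$ is type~I. We apply Tomiyama's theorem three times.

First, $\Omega_2\cong\Ind_E^{D_H}\Omega_3$. Let $Q_x$, for $x\in D_H/E$, be the canonical projections of this induced system. The map $R\mapsto\sum_xQ_xRQ_x$ is a faithful normal conditional expectation of $W^*(\Omega_2)'$ onto a copy of $W^*(\Omega_3)'$. So $\Omega_3$ is type~I.

Second, choose a Borel section $c:L/Z\to L$. Regard vectors in the space of $\Omega_3$ as functions on $L/Z$, and put $(V\xi)(x)=T(c(x))^*\xi(x)$. The unitary $V$ commutes with $\mathcal C\otimes1$, and
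\[
\bigl(V(T(l)\otimes\Lambda_0(lZ))V^*\xi\bigr)(x)=T\bigl(c(x)^{-1}l\,c(l^{-1}x)\bigr)\,\xi(l^{-1}x).
\]
The argument of $T$ on the right lies in $Z$. By \eqref{gen2},
\[
\mathcal C\otimes1\subset VW^*(\Omega_3)V^*\subset\mathcal C\,\overline\otimes\,B(L^2(L/Z)).
\]
Slicing by a faithful normal state of $B(L^2(L/Z))$ gives a conditional expectation onto $\mathcal C\otimes1$. So $\mathcal C$ is type~I. Since $L$ is a type~I group, \eqref{gen1} shows that $\Omega_1|_E$ is type~I.

Third, averaging over the finite group $D_H/E$ gives a conditional expectation of $W^*(\Omega_1|_E)'$ onto $W^*(\Omega_1)'$. So $\Omega_1$ is type~I.
\end{proof}

\begin{lemma}\label{tempered}
There is a tempered representation $\pi'$ of $S$ with $\pi'(S)'\cong W^*(\Omega_2)'$.
\end{lemma}

\begin{proof}
Because $\Omega_\pi$ is induced from $D_H$, it carries a covariant representation of $C_0(\bA/H)$ that commutes with $C_0(D/\Gamma)$. By the imprimitivity theorem for $\Gamma\subset D$, this comes from a representation of $C_0(\bA/H)$ on $\mathcal H_\pi$. The latter is covariant for $\pi$, with $S$ acting on $\bA/H$ through $\Ad$.

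Let $\mathcal X$ be the $\bA$-equivariant Hilbert $C_0(\bA/H)$-module of sections of the bundle $\bA\times_HL^2(H/H_0)$. Let $\pi'$ be the diagonal representation of $S$ on $\mathcal X\otimes_{C_0(\bA/H)}\mathcal H_\pi$, where $S$ acts on $\mathcal X$ through $\Ad$.

Let $D$ act on $\mathcal X$ through $\theta$. Tensoring with $\mathcal X$ commutes with induction to $D$: the isomorphism sends $\xi\otimes F$ to the function $d\mapsto d^{-1}\xi\otimes F(d)$. Applying this to both $\Gamma$ and $D_H$ gives equivalences of $D$-systems
\[
\Ind_\Gamma^D(\pi'\circ q)\cong\mathcal X\otimes_{C_0(\bA/H)}\Omega_\pi\cong\Ind_{D_H}^D\Omega_2.
\]
As the datum is good, $\pi'(S)'\cong W^*(\Omega_2)'$.

It remains to show that $\pi'$ is tempered. Let $S_1$ be the closure of $[S^\circ,S^\circ]$. By Chevalley's theorem, $\mathbf B=\Ad([S^\circ,S^\circ])$ is the identity component of an algebraic group. In particular it is closed, so $\Ad(S_1)=\mathbf B$, and the $S_1$-orbits in $\bA/H_0$ are locally closed.

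Since $\mathbf B$ is normal in $\bA$, its stabilizers on $\bA/H_0$ are conjugates of $\mathbf B\cap H_0$. This group has finitely many components. Its Lie algebra lies in $\ad\mf m\cap\operatorname{Lie}H_0=\ad(\rad\mf m_H)$, which is solvable. The stabilizers in $S_1$ are central extensions of these groups, so they are amenable. As the orbits are locally closed, every irreducible covariant representation of $(C_0(\bA/H_0),S_1)$ is induced from a stabilizer \cite[Chapter~8]{wbook}. Therefore the unitary part of every covariant representation is tempered.

Now $C_0(\bA/H_0)$ acts covariantly on $\mathcal X$ by fiberwise multiplication, and hence on the space of $\pi'$. So $\pi'|_{S_1}$ is tempered. Since $S/S_1$ is amenable, $\pi'$ is weakly contained in $\pi'\otimes\Ind_{S_1}^S1\cong\Ind_{S_1}^S(\pi'|_{S_1})$, which is tempered.
\end{proof}

Proposition~\ref{transplant} follows from Lemmas~\ref{swap} and~\ref{tempered}, because $\pi(S)'\cong W^*(\Omega_1)'$.

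\section{The Isotropy Groups}

We now prove Theorem~\ref{lie} in the case where $G$ is a group.

\begin{theorem}\label{groups}
Let $S$ be a group whose component group is amenable or discrete. If $\csr(S)$ is CCR, then so is $\cs(S)$. If $\csr(S)$ is GCR, then so is $\cs(S)$.
\end{theorem}

\begin{lemma}\label{reduce}
It suffices to prove Theorem~\ref{groups} when $S^\circ$ is a Lie group and $S/S^\circ$ is amenable.
\end{lemma}

\begin{proof}
Let $W$ be the largest compact normal subgroup of $S^\circ$. It is normal in $S$, and $S^\circ/W$ is a Lie group. For $\sigma\in\widehat W$, let $p_\sigma\in M(\cs(S))$ be the isotypic projection. Since $\widehat W$ is discrete, the stabilizer $S_\sigma$ of $\sigma$ is open. The group $S_\sigma/\ker\sigma$ has a Lie identity component, and its component group is open in $S/S^\circ$. Its reduced algebra is a quotient of $\csr(S_\sigma)\subset\csr(S)$, so it satisfies the hypotheses of the theorem.

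The corner $p_\sigma\cs(S)p_\sigma=p_\sigma\cs(S_\sigma)$ is a quotient of $\cs(S_\sigma/\ker\sigma)$. Since $\sum_\sigma p_\sigma=1$ strictly, $\cs(S)$ is CCR (GCR) as soon as all these corners are. So we may assume that $S^\circ$ is a Lie group, with Lie algebra $\mf m$.

Suppose that $S/S^\circ$ is discrete and that $\csr(S)$ is GCR. Put $\mf s=\mf m/\rad\mf m$. The elements of $S$ that act on $\mf s$ by inner automorphisms form an open subgroup $S'$ of finite index. The natural map $S'\to\Int(\mf s)\times(S'/S^\circ)$ is surjective and has solvable kernel. So $\csr(\Int(\mf s))\otimes\csr(S'/S^\circ)$ is GCR. Then $\csr(S'/S^\circ)$ is GCR, hence nuclear. By Lance's theorem \cite{lance}, $S'/S^\circ$ is amenable, and so is $S/S^\circ$.
\end{proof}

The CCR case needs one more lemma, which is an application of Theorem~\ref{orbits}.

\begin{lemma}\label{ideal}
Suppose that $S^\circ$ is a Lie group with Lie algebra $\mf m$, and that $\csr(S)$ is CCR. Let $\mf l$ be the sum of the noncompact simple ideals of a Levi subalgebra of $\mf m$. Then $\mf l$ is an ideal of $\mf m$.
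\end{lemma}

\begin{proof}
By the Gleason--Yamabe theorem, $S$ has an open subgroup of the form $S^\circ\times K$ with $K$ compact. So $\csr(S^\circ)$ is CCR.

Write the algebraic hull of $\Ad(S^\circ)$ as $\mathbf N\rtimes\mathbf Q$, where $\mathbf N$ is unipotent and $\mathbf Q$ is reductive. We may choose $\mathbf Q$ so that its Lie algebra contains the image of the given Levi subalgebra. By Chevalley's theorem this image is the commutator subalgebra of $\operatorname{Lie}\mathbf Q$. So $\ad\mf l$ is an ideal of $\operatorname{Lie}\mathbf Q$. Let $V$ be the quotient of the vector space $\mathbf N/[\mathbf N,\mathbf N]$ by its $\mf l$-fixed vectors. By complete reducibility, $V=\mf l\cdot V$.

Suppose that $V\ne0$. The homomorphism $S^\circ\to V\rtimes\mathbf Q$ has nilpotent kernel. Its image contains $V$, because $\ad\mf m$ contains the commutator subalgebra of the hull. Thus the quotient of $S^\circ$ by this kernel has the form $V\rtimes Q$, for a Lie group $Q$ acting linearly on $V$. It follows that
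\[
\csr(V\rtimes Q)\cong C_0(V^*)\rtimes_rQ
\]
is CCR. By Theorem~\ref{orbits}, the $Q$-orbits in $V^*$ are closed. But some noncompact simple ideal of $\mf l$ acts nontrivially on $V^*$, so one of its elements has a nonzero real eigenvalue there. The orbit of a corresponding eigenvector has $0$ in its closure. This is a contradiction.

Hence $V=0$. By complete reducibility, $\mf l$ centralizes $\operatorname{Lie}\mathbf N$. So $\ad\mf l$ is an ideal of $\ad\mf m$, which means that $[\mf m,\mf l]$ lies in the sum of $\mf l$ and the center of $\mf m$. As $\mf l=[\mf l,\mf l]$, we get $[\mf m,\mf l]\subset[[\mf m,\mf l],\mf l]\subset\mf l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
By Lemma~\ref{reduce}, assume that $S^\circ$ is a Lie group and that $S/S^\circ$ is amenable. If $\csr(S)$ is GCR, then every tempered representation is type~I. By Proposition~\ref{transplant} so is every factor representation, and $\cs(S)$ is GCR.

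Suppose that $\csr(S)$ is CCR. The ideal $\mf l$ of Lemma~\ref{ideal} is the sum of all noncompact simple ideals of $\mf m$, so it is $S$-invariant. Let $L$ be the simply connected group with Lie algebra $\mf l$, let $Z$ be its center, and let $j:L\to S$ be the natural homomorphism. Let $S'$ and $C$ be the subgroups of $S$ that act on $\mf l$ by inner automorphisms and trivially, respectively. Then $S'$ is open and of finite index, so it suffices to show that $\cs(S')$ is CCR.

The map $(l,c)\mapsto j(l)c$ is an open homomorphism of $L\times C$ onto $S'$, and the preimage of $C$ is $Z\times C$. The group $C$ is amenable. Indeed, the Levi subalgebra of $C^\circ$ is compact, $C\cap S^\circ=j(Z)C^\circ$, and $C/(C\cap S^\circ)\cong S'/S^\circ$.

Since $L$ is type~I, an irreducible representation of $S'$ pulls back to $\sigma\otimes\tau$ with $\sigma\in\widehat L$ and $\tau\in\widehat C$. The central character $\chi$ of $\sigma$ satisfies $\tau(j(z))=\chi(z)$ for $z\in Z$. The tempered representation $\Ind_C^{S'}\tau$ pulls back to $(\Ind_Z^L\chi)\otimes\tau$. Choose an irreducible $\sigma'$ weakly contained in $\Ind_Z^L\chi$. Then $\sigma'\otimes\tau$ defines an irreducible tempered representation of $S'$. Its image $\sigma'(\cs(L))\otimes\tau(\cs(C))$ therefore consists of compact operators, and hence so does $\tau(\cs(C))$. As $L$ is CCR, the image of $\sigma\otimes\tau$ consists of compact operators too.
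\end{proof}

\section{Main Theorems}

\begin{proof}[Proof of Theorem~\ref{all}]
Suppose that $A$ is CCR (GCR). Then so is its quotient $\csr(G)$, and Theorem~\ref{orbits} shows that $\go/G$ is $T_1$ ($T_0$). Each $A(u)$ is Morita equivalent to the subquotient $A_{[u]}$ of $A$, so it is CCR (GCR).

For the converse we use the standard localization to an orbit, as in \cite{clark}. Suppose that orbits are locally closed, and let $\pi$ be an irreducible representation of $A$. Let $V$ be the largest open invariant set such that $\pi$ vanishes on $\cs(G|_V)$, and put $F=\go\setminus V$. Then $\pi$ factors through $\cs(G|_F)$, and it is nonzero on the ideal attached to any nonempty relatively open invariant subset of $F$. Disjoint subsets give orthogonal ideals, so any two such subsets meet. By Baire's theorem, $F=\overline{[u]}$ for some $u$. Since $[u]$ is open in $F$, the representation $\pi$ restricts to an irreducible representation of $A_{[u]}$.

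If $A(u)$ is GCR, then so is $A_{[u]}$, and $\pi(A)$ contains the compact operators. If $[u]$ is closed and $A(u)$ is CCR, then $\pi(A)=\pi(A_{[u]})$ consists of compact operators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lie}]
The argument is the same for CCR and for GCR. Condition (2) implies (1) because $\csr(G)$ is a quotient of $\cs(G)$. Condition (1) implies (3) by Theorem~\ref{all} for $A=\csr(G)$, together with \eqref{between}. Condition (3) implies (4) by Theorem~\ref{groups}. Condition (4) implies (2) by Theorem~\ref{all} for $A=\cs(G)$.
\end{proof}

\begin{remark}
If $G$ is inner exact, Theorem~\ref{all} shows that (1) and (3) are equivalent for arbitrary isotropy groups. In particular, let an exact group $H$ act on a second countable locally compact Hausdorff space $X$. Then $C_0(X)\rtimes_rH$ is CCR (GCR) if and only if the orbit space is $T_1$ ($T_0$) and the reduced $\cs$-algebra of each stabilizer is CCR (GCR).
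\end{remark}

\begin{remark}\label{open}
The hypothesis of Theorem~\ref{lie} was used only to pass from (3) to (4). So the theorem holds for all groupoids if and only if Theorem~\ref{groups} holds for all groups. We have not settled this. A counterexample would need a component group that is neither amenable nor discrete. Some such groups can already be allowed as isotropy groups. For instance, Houdayer and Morando \cite{hm} show that a closed nonamenable group of automorphisms acting minimally on a locally finite tree is CCR as soon as its regular representation is type~I.
\end{remark}

\end{document}
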